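\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{I\!I}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HB}{H^1_\mathrm{BRST}}
\newcommand{\BKMa}{Borcherds-Kac-Moody algebra}
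\newcommand{\voa}{vertex operator algebra}

\begin{document}

\title[A Short Proof for Ten Borcherds-Kac-Moody Algebras]{A Short Proof of the BRST Construction of Ten Borcherds-Kac-Moody Algebras Associated with $M_{23}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The elements of square-free order in $M_{23}$ give rise to ten twisted versions of the Fake Monster Lie algebra. Möller proved that each of them is the BRST cohomology of a vertex algebra built from the Leech lattice. We give a short new proof of this theorem. We exhibit Chevalley generators inside the cohomology and show, by considering $\sltwo$-strings, that they generate all of it. The proof requires the character of a single twisted module, and neither automorphic products nor computer calculations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\BKMa{}s \cite{Bor88} are defined by generators and relations, but a few of them also occur as spaces of physical states of a bosonic string. The model case is the Fake Monster Lie algebra \cite{Bor90}, which comes from the Leech lattice $\Lambda$. Borcherds twisted its denominator identity by lifts $\phi_\nu$ of isometries $\nu$ of $\Lambda$, obtained new Lie (super)algebras $\g_{\phi_\nu}$, and asked for natural constructions of them \cite{Bor92}.

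When $\nu$ has square-free order in the Mathieu group $M_{23}$, Möller \cite{Moe21} answered this question with a conformal vertex algebra $M_{\phi_\nu}$ of central charge $26$, whose definition we recall in Section~\ref{sec:M}. The purpose of this paper is to give a simpler proof of his theorem.

\begin{thm*}[Main Result, Theorem~\ref{thm:main}]
For every $\nu\in M_{23}$ of square-free order, the Lie algebras $\HB(M_{\phi_\nu})$ and $\g_{\phi_\nu}\otimes_\R\C$ are isomorphic.
\end{thm*}

The orders $1$ and $2$ go back to \cite{Bor90} and \cite{HS03}, and the orders $2$, $3$, $5$, $7$ were treated conditionally in \cite{CKS07}. To our knowledge, the only earlier proof for all ten cases is the one in \cite{Moe21}, which builds on \cite{Moe16}. It uses the fusion rules of coinvariant lattice orbifolds \cite{Lam20} and identifies their characters, with the help of a computer, with a vector-valued modular form of Scheithauer \cite{Sch04,Sch06}. It then verifies a criterion for \BKMa{}s by means of auxiliary holomorphic \voa{}s of central charge $24$, and finally obtains the simple roots from an automorphic product. Automorphic products are also the main tool in the later work \cite{WW22,DSW23,SWW26} on these and related Lie algebras.

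We need none of these steps. Both Lie algebras are graded by a height function. If $m$ is the order of $\nu$, then their root multiplicities at heights coprime to $m$ are easily seen to agree: on either side they are coefficients of $1/\eta_\nu$. We construct a root vector in the cohomology for each simple root of $\g_{\phi_\nu}$ and so obtain an embedding. The cokernel is an integrable module that vanishes at all heights coprime to $m$. But a weight of the cokernel would lie on arbitrarily long strings for real roots of height $1$, and a long string meets every height modulo $m$. Hence the cokernel is zero.

What we quote is Borcherds' description of $\g_{\phi_\nu}$, the cyclic orbifold theory \cite{EMS20} needed to define $M_{\phi_\nu}$, the construction of twisted modules for lattice vertex algebras, the basic theorems on BRST cohomology, and the fact that the fixed-point lattice of $\nu$ is similar to its dual. All of these also enter \cite{Moe21}.

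Several of our ingredients have a history. Real root vectors and the operators of \cite{DDF72} serve as generators of the Fake Monster Lie algebra in \cite{Bor90}; see also \cite{Zve26}. The complement of a subalgebra in a Lie algebra of physical states is studied as a module in \cite{BGGN98}. It is standard that $\sltwo$-theory forces real roots to be reflective. The idea of absorbing the choice of a gluing map in a lattice isometry is taken from \cite{HS14,Moe21}. What we believe to be new is the reduction to coprime heights in Proposition~\ref{prop:criterion} and the argument that produces the long simple roots in Proposition~\ref{prop:real}.

In Section~\ref{sec:bkma} we describe $\g_{\phi_\nu}$ and prove a criterion for recognising it.

In Section~\ref{sec:va} we collect the properties of $M_{\phi_\nu}$ that we need.

In Section~\ref{sec:brst} we check the criterion for the BRST cohomology.

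\subsubsection*{Conventions}
We work over $\C$ unless stated otherwise. For a lattice $L$ with bilinear form $\langle\cdot,\cdot\rangle$ we put $Q(x)=\langle x,x\rangle/2$. The dual lattice is $L'$, and $L(m)$ is $L$ with the form multiplied by $m$. The coefficient of $q^n$ in a formal series $f$ is $[f](n)$, and $\sigma_0(n)$, $\sigma_1(n)$ are the number and the sum of the positive divisors of $n$.


\section{Borcherds-Kac-Moody Algebras}\label{sec:bkma}
This section recalls the ten Lie algebras $\g_{\phi_\nu}$ and characterises them by a small part of their structure.

\subsection{The Ten Automorphisms}
Throughout, $\nu\in M_{23}\leq\operatorname{O}(\Lambda)$ has square-free order $m$. Then $m\in\{1,2,3,5,6,7,11,14,15,23\}$, and $\nu$ has cycle shape $\prod_{t\mid m}t^s$ with $s=24/\sigma_1(m)$. Put $s_n=s\,\sigma_0(\gcd(m,n))$. A $t$-cycle has the eigenvalue $\mathrm{e}^{2\pi\mathrm{i}n/m}$ exactly when $m/t$ divides $n$, so $s_n$ is the multiplicity of this eigenvalue of $\nu$. Moreover,
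\begin{equation*}
\eta_\nu(q):=q\prod_{t\mid m}\prod_{n\geq1}(1-q^{tn})^s=q\prod_{n\geq1}(1-q^n)^{s_n}.
\end{equation*}
Let $\phi=\phi_\nu$ be a standard lift of $\nu$ to the lattice \voa{} $V_\Lambda$, i.e.\ a lift fixing $\ee^x$ whenever $\nu x=x$. For these $\nu$ no order doubling occurs, and every power $\phi^i$ is a standard lift of $\nu^i$ (cf.\ \cite{Bor92}, Section~12, and \cite{EMS20}, Section~7).

The fixed-point lattice $N=\Lambda^\nu$ has rank $r=s\,\sigma_0(m)\geq2$. We write $\Lambda_\nu$ for its orthogonal complement in $\Lambda$. By Theorem~3 in \cite{RS98},
\begin{equation}\label{eq:modular}
N'(m)\cong N,\qquad\text{and hence}\qquad|N'/N|=m^{r/2}.
\end{equation}

\begin{lem}\label{lem:residues}
If $d$ is a divisor of $m$ with $d<m$, then $Q$ takes every value modulo $d$ on $N$.
\end{lem}
\begin{proof}
We may assume $d>1$. Then $m\in\{6,14,15\}$, $d$ is prime and $r\geq4$. A Gram matrix of $N$ has determinant $m^{r/2}$, so its rank modulo $d$ is at least $r/2\geq2$. Thus $N/dN$ contains a non-degenerate plane, and a non-degenerate binary quadratic form over a finite field represents every element.
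\end{proof}

\subsection{Twisted Fake Monster Lie Algebras}
Let $\ff$ be the Fake Monster Lie algebra, graded by $\Lambda\oplus\II_{1,1}$, and let $\Delta=N\oplus\II_{1,1}$. We denote the bilinear form on these two lattices by $(\cdot,\cdot)$; on $\II_{1,1}=\Z^2$ the vector $(a,b)$ has norm $-2ab$. Let $\rho=(0,0,1)$. The \emph{height} of $\alpha=(\lambda,a,b)$ is $\hgt(\alpha)=-(\alpha,\rho)=a$. The positive roots of $\ff$ are its roots of positive height and the positive multiples of $\rho$. A \emph{root of the lattice} $\Delta$ is a primitive vector of positive norm whose reflection preserves $\Delta$.

\begin{thm}[\cite{Bor92}, Section~13; see also \cite{Sch04}]\label{thm:borcherds}
The $\phi$-twisted denominator identity of $\ff$ is the denominator identity of a real \BKMa{} $\g_{\phi_\nu}$ with Cartan subalgebra $\Delta\otimes\R$ and Weyl vector $\rho$. Its real simple roots are the roots $\alpha$ of the lattice $\Delta$ with $(\alpha,\alpha)/2=\hgt(\alpha)$. Its imaginary simple roots are the $n\rho$ for $n\geq1$, with multiplicity $s_n$.
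\end{thm}

We abbreviate $\kk=\g_{\phi_\nu}\otimes_\R\C$ and $\HH=\Delta\otimes\C$. Let $(\alpha_i)$ be the family of simple roots, repeated according to multiplicity, and $a_{ij}=(\alpha_i,\alpha_j)$, so that $a_{ij}\leq0$ for $i\neq j$. Then $\kk$ is generated by the abelian Lie algebra $\HH$ and elements $e_i$, $f_i$ with the defining relations
\begin{gather}
[h,e_i]=(h,\alpha_i)e_i,\quad[h,f_i]=-(h,\alpha_i)f_i,\quad[e_i,f_j]=\delta_{ij}\alpha_i,\label{eq:rel1}\\
(\ad e_i)^{1-2a_{ij}/a_{ii}}e_j=(\ad f_i)^{1-2a_{ij}/a_{ii}}f_j=0\quad\text{if }a_{ii}>0,\ i\neq j,\label{eq:rel2}\\
[e_i,e_j]=[f_i,f_j]=0\quad\text{if }a_{ij}=0.\label{eq:rel3}
\end{gather}
It is $\Delta$-graded with $\kk(0)=\HH$. An invariant form pairs $\kk(\alpha)$ and $\kk(-\alpha)$ non-degenerately, and $[x,y]=(x,y)\alpha$ for $x\in\kk(\alpha)$, $y\in\kk(-\alpha)$ \cite{Bor88,Jur96}. In particular, every non-zero ideal of $\kk$ meets $\HH$ non-trivially.

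All root multiplicities of $\kk$ were determined in \cite{Nie02,Sch04} by means of modular forms. We only need those that can be read off directly. Let us say that $\alpha\in\Delta$ has \emph{coprime height} if $\hgt(\alpha)$ is non-zero and coprime to $m$.

\begin{lem}\label{lem:kmult}
If $\alpha$ has coprime height, then $\dim\kk(\alpha)=[1/\eta_\nu](-(\alpha,\alpha)/2)$.
\end{lem}
\begin{proof}
We may assume $\hgt(\alpha)>0$. Taking logarithms of the product sides of the two identities in Theorem~\ref{thm:borcherds} gives
\begin{equation*}
\sum_{n\geq1}\frac1n\dim\kk(\alpha/n)=\sum_{n\geq1}\frac1n\sum_\beta\tr(\phi^n|\ff(\beta)),
\end{equation*}
where $\beta\in\Lambda\oplus\II_{1,1}$ runs over the vectors fixed by $\nu^n$ whose projection to $\Delta\otimes\Q$ is $\alpha/n$. Only divisors $n$ of $\hgt(\alpha)$ contribute. For these, $\nu^n$ generates $\langle\nu\rangle$, so $\beta=\alpha/n\in\Delta$. By the no-ghost theorem (\cite{Bor92}, Theorem~5.1), $\ff(\beta)$ is isomorphic as a $\phi$-module to the part of degree $1-(\beta,\beta)/2$ of the Fock space of $\Lambda\otimes\C$. As $\nu^n$ has the same cycle shape as $\nu$, the trace is $[1/\eta_\nu](-(\beta,\beta)/2)$. The claim follows by induction on the height.
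\end{proof}

From now on we use \eqref{eq:modular} to identify $\Delta$ with $N'\oplus\Z^2$, where
\begin{equation}\label{eq:form}
(\alpha,\alpha)/2=mQ(\lambda)-ab\quad\text{for}\quad\alpha=(\lambda,a,b).
\end{equation}
Then $\Delta'=\frac1mN\oplus\Z^2$. A real simple root $\alpha$ of height $d$ has norm $2d$ and is primitive, so it lies in $d\Delta'$, and $\alpha/d$ has order $d$ in $\Delta'/\Delta$. Therefore it has the form
\begin{equation}\label{eq:simple}
\alpha=(\lambda,d,b)\quad\text{with}\quad m=d\ell,\quad\ell\lambda\in N,\quad b=\ell Q(\lambda)-1\in d\Z
\end{equation}
for some positive integer $\ell$.

\subsection{A Recognition Criterion}
Let $\g=\bigoplus_{\alpha\in\Delta}\g(\alpha)$ be a graded Lie algebra with finite-dimensional components such that $\g(0)=\HH$ and $h\in\HH$ acts on $\g(\alpha)$ as $(h,\alpha)$. Its \emph{roots} are the $\alpha\neq0$ with $\g(\alpha)\neq0$.

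We shall use the following observation twice. Suppose that the norms of the roots are bounded from above, that $(\alpha,\alpha)=2d>0$, and that $[e,f]=\alpha$ for some $e\in\g(\alpha)$, $f\in\g(-\alpha)$. Then $(e,\alpha/d,f/d)$ is an $\sltwo$-triple, and $\g$ is the sum of the finite-dimensional modules $\bigoplus_{t\in\Z}\g(\beta+t\alpha)$.

\begin{prop}\label{prop:criterion}
Assume that $\g$ has the following properties:
\begin{enumerate}
\item\label{c:bound} Every root $\alpha$ satisfies $(\alpha,\alpha)/2\leq\min\{m,|\hgt(\alpha)|\}$.
\item\label{c:mult} If $\alpha$ has coprime height, then $\dim\g(\alpha)=[1/\eta_\nu](-(\alpha,\alpha)/2)$.
\item\label{c:imag} For non-zero $n,n'\in\Z$ the space $\g(n\rho)$ has dimension $s_n$, and the bracket $\g(n\rho)\times\g(n'\rho)\to\g$ is zero if $n+n'\neq0$ and a perfect pairing with values in $\C\rho$ if $n+n'=0$.
\item\label{c:real} For every real simple root $\alpha$ of $\kk$ there are $e\in\g(\alpha)$ and $f\in\g(-\alpha)$ with $[e,f]=\alpha$.
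\end{enumerate}
Then $\g\cong\kk$ as $\Delta$-graded Lie algebras.
\end{prop}
\begin{proof}
We first embed $\kk$ into $\g$. For real $\alpha_i$ choose $e_i,f_i\in\g$ by \eqref{c:real}. For the $s_n$ simple roots equal to $n\rho$ choose bases of $\g(n\rho)$ and $\g(-n\rho)$ with $[e_i,f_j]=\delta_{ij}n\rho$. By \eqref{c:imag}, all relations between imaginary generators hold. If $i\neq j$ and $\alpha_i$, $\alpha_j$ are not both imaginary, then
\begin{equation*}
(\alpha_i-\alpha_j,\alpha_i-\alpha_j)/2=\hgt(\alpha_i)+\hgt(\alpha_j)-a_{ij}>|\hgt(\alpha_i)-\hgt(\alpha_j)|,
\end{equation*}
because either both heights are positive or $a_{ij}<0$. So $[e_i,f_j]=0$ by \eqref{c:bound}, and \eqref{eq:rel1} holds. For real $\alpha_i$ this says that $e_j$ is a lowest-weight vector and $f_j$ a highest-weight vector in finite-dimensional modules for the $i$-th $\sltwo$. This gives \eqref{eq:rel2} and the remaining cases of \eqref{eq:rel3}. We obtain a graded homomorphism $\kk\to\g$. It is the identity on $\HH$ and therefore injective.

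Now consider the $\kk$-module $X=\g/\kk$. By construction $X$ vanishes in the degrees $\Z\rho$. By \eqref{c:mult} and Lemma~\ref{lem:kmult} it vanishes in all degrees of coprime height. Suppose that $X(\beta)\neq0$ for some $\beta=(\mu,a,b)$, so that $(\mu,a)\neq(0,0)$. For each $\lambda\in N'$ the vector $\alpha_\lambda=(\lambda,1,mQ(\lambda)-1)$ has norm $2$ and height $1$, so it is a real simple root. The function
\begin{equation*}
(\beta,\alpha_\lambda)=m\langle\mu,\lambda\rangle-a(mQ(\lambda)-1)-b
\end{equation*}
is a non-constant polynomial in $\lambda$, and we can choose $\lambda$ with $|(\beta,\alpha_\lambda)|\geq m$. By $\sltwo$-theory, $X(\beta-t\alpha_\lambda)\neq0$ for all integers $t$ between $0$ and $(\beta,\alpha_\lambda)$. The heights of these degrees include $m+1$ consecutive integers, so one of the degrees has coprime height. This is a contradiction, and hence $X=0$.
\end{proof}


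\section{Vertex Algebras}\label{sec:va}
Here we recall the vertex algebra $M_{\phi_\nu}$ and the twisted modules from which it is assembled. For a lattice $L$ and $\alpha\in L\otimes\R$, we write $\pi_\alpha^L$ for the Fock module of lowest weight $Q(\alpha)$ over the Heisenberg algebra of $L\otimes\C$.

\subsection{Twisted Modules}
Let $g$ be a power of $\nu$, with cycle shape $\prod_tt^{b_t}$. The unique irreducible $V_\Lambda$-module twisted by the standard lift of $g$ has the form
\begin{equation*}
\mathcal{F}_g\otimes\C[(\Lambda^g)']\otimes T_g,\qquad(\dim T_g)^2=[\Lambda_g:(1-g)\Lambda],
\end{equation*}
where $\mathcal{F}_g$ is the Fock space of the $g$-twisted Heisenberg algebra of $\Lambda\otimes\C$, and $1\otimes\ee^x\otimes T_g$ has weight $Q(x)+\frac1{24}\sum_tb_t(t-1/t)$ (see \cite{DL96,BK04} and \cite{EMS20}, Section~7). For $g=\nu^i$ we denote this module by $V(\phi^i)$.

A vector has \emph{charge} $\lambda\in N'$ if $h(0)$ acts on it as $\langle h,\lambda\rangle$ for all $h\in N$. The charge of $\mathcal{F}_g\otimes\ee^x\otimes T_g$ is the orthogonal projection of $x$ to $N\otimes\Q$. A subscript $\lambda,n$ will denote the subspace of charge $\lambda$ and weight $n$.

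\begin{lem}\label{lem:twisted}
Let $i\in\Z$, $d=\gcd(i,m)$, $\ell=m/d$ and $\lambda\in N'$.
\begin{enumerate}
\item\label{t:low} The weights of vectors of charge $\lambda$ in $V(\phi^i)$ are at least $Q(\lambda)+1-1/\ell$. This value is attained if $\ell\lambda\in N$.
\item\label{t:char} If $d=1$, then $\sum_n\dim V(\phi^i)_{\lambda,n}\,q^n=q^{Q(\lambda)+1}/\eta_\nu(q^{1/m})$.
\end{enumerate}
\end{lem}
\begin{proof}
The element $g=\nu^i$ has order $\ell$ and cycle shape $\prod_{t\mid\ell}t^{24/\sigma_1(\ell)}$, so that $\frac1{24}\sum_tb_t(t-1/t)=1-1/\ell$. Projection does not increase $Q$, which gives the bound. Let $\ell\lambda\in N$ and $x\in\Lambda^g=\Lambda^{\nu^d}$. Then both $\ell\langle\lambda,x\rangle$ and $d\langle\lambda,x\rangle=\langle\lambda,x+\nu x+\dots+\nu^{d-1}x\rangle$ are integers. As $d$ and $\ell$ are coprime, $\lambda\in(\Lambda^g)'$, and $1\otimes\ee^\lambda\otimes T_g$ attains the bound.

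If $d=1$, then $\Lambda^g=N$ and $\mathcal{F}_g$ has character $\prod_{n\geq1}(1-q^{n/m})^{-s_n}$. It remains to see that $\dim T_g=1$. Since $\Lambda$ is unimodular, it projects onto $\Lambda_\nu'$, and $[\Lambda_\nu':\Lambda_\nu]=|N'/N|=m^{r/2}$. The index of $(1-g)\Lambda=(1-g)\Lambda_\nu'$ in $\Lambda_\nu'$ is $\det(1-g|\Lambda_\nu)=\prod_{t\mid m}t^s=m^{r/2}$ as well. Hence $(1-g)\Lambda=\Lambda_\nu$.
\end{proof}

\subsection{The Vertex Algebra of Central Charge 26}\label{sec:M}
The weights of $V(\phi)$ lie in $\frac1m\Z$. In this situation the cyclic orbifold theory of \cite{EMS20}, Section~5, gives decompositions
\begin{equation*}
V(\phi^i)=\bigoplus_{j\in\Z_m}W(i,j),\qquad i\in\Z_m,
\end{equation*}
into irreducible modules for the fixed-point algebra $V_\Lambda^\phi=W(0,0)$ with the following properties. The module $W(0,j)$ is the $\mathrm{e}^{2\pi\mathrm{i}j/m}$-eigenspace of $\phi$. The weights of $W(i,j)$ lie in $ij/m+\Z$. The fusion product of $W(i,j)$ and $W(i',j')$ is $W(i+i',j+j')$, and the contragredient of $W(i,j)$ is $W(-i,-j)$. Finally, non-zero intertwining operators make $\bigoplus_{i,j}W(i,j)$ an abelian intertwining algebra whose quadratic form is given by the weights.

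Let $K=\II_{1,1}(m)$. We identify $K'$ with $\Z^2$, where $Q(a,b)=-ab/m$ and $K=m\Z^2$. A \emph{gluing map} is an automorphism $\varphi$ of $K'/K=\Z_m^2$ that preserves the product of the two coordinates. Following \cite{Moe21}, we fix any gluing map and define
\begin{equation*}
M=M_{\phi_\nu}=\bigoplus_{\kappa\in K'}W(\varphi(\kappa))\otimes\pi_\kappa^K.
\end{equation*}
This is the graded tensor product of two abelian intertwining algebras with opposite quadratic forms, and hence a conformal vertex algebra of central charge $26$ (\cite{DL93}; see \cite{Car12}, Section~2). Its product on any two summands is a non-zero multiple of the tensor product of the intertwining operators on the two factors. The values of these scalars will not matter.

We split off the Heisenberg algebra of $N\otimes\C$ and write
\begin{equation*}
W(i,j)=\bigoplus_{\lambda\in N'}\Omega(\lambda,i,j)\otimes\pi_\lambda^N.
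\end{equation*}
Each $\Omega(\lambda,i,j)$ is a Virasoro module of central charge $24-r$ with finite-dimensional weight spaces. We record three properties.
\begin{itemize}
\item It depends on $\lambda$ only modulo $N$. Indeed, $V_N\subseteq V_\Lambda^\phi$, so $W(i,j)$ is a direct sum of modules $V_{\lambda+N}$ \cite{Don93}.
\item It is unitary. Indeed, $V(\phi^i)$ is a sum of twisted Fock modules with real charges and so has a positive-definite Hermitian form with $h(n)^*=\bar h(-n)$. The Virasoro operators on $\Omega(\lambda,i,j)$ are differences of the usual quadratic expressions in these modes and satisfy $L_n^*=L_{-n}$.
\item The weight-zero space of $\Omega(0,0,0)$ is $\C\vac$, and its weight-one space vanishes. Indeed, $\Lambda$ has no roots, so $(V_\Lambda)_1=\Lambda\otimes\C$ and $(V_\Lambda^\phi)_1=N\otimes\C$.
\end{itemize}
With $L=N\oplus K$, the vertex algebra $M$ is therefore graded by $L'=N'\oplus\Z^2$:
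\begin{equation*}
M(\alpha)=\Omega([\alpha])\otimes\pi_\alpha^L,\qquad\text{where}\quad[(\lambda,\kappa)]=(\lambda+N,\varphi(\kappa)).
\end{equation*}
By \eqref{eq:form} we have $L'=\Delta$ as groups, and $(\cdot,\cdot)=m\langle\cdot,\cdot\rangle$.

\subsection{Choice of Coordinates}
The next lemma removes the gluing map from the notation. It is not needed if $\varphi$ is the identity.

\begin{lem}\label{lem:glue}
There are an isometry $\sigma$ of $L'$ and a unit $u\in\Z_m^\times$ such that $[\sigma(\lambda,a,b)]=(\lambda+N,ua,u^{-1}b)$ for all $(\lambda,a,b)\in L'$.
\end{lem}
\begin{proof}
Let $m=pd$ with $p$ prime. The isotropic elements in the $p$-part of $\Z_m^2$ form the two coordinate axes, so $\varphi$ preserves or interchanges these axes. By Lemma~\ref{lem:residues} there is an $x\in N$ such that $d$ divides $b:=pQ(x)-1$. Then $\xi=(x,d,b)$ satisfies $Q(\xi)=1/p$ and $p\xi\in L$. Hence the reflection $\alpha\mapsto\alpha-p\langle\alpha,\xi\rangle\xi$ preserves $L'$. On $L'/L$ it fixes $N'/N$ and the elements of order prime to $p$, and it preserves $K'/K$. It sends $(0,d,0)$ to $(0,d,0)+b\xi\equiv(0,0,b^2)$, so it interchanges the axes at $p$.

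Let $\sigma$ be the product of these reflections over the primes at which $\varphi$ interchanges the axes. Then $\varphi\circ\sigma$ is a diagonal gluing map, i.e.\ equal to $\operatorname{diag}(u,u^{-1})$ for some unit $u$.
\end{proof}

Replacing $\nu$, $\phi$ and $W(i,j)$ by $\nu^u$, $\phi^u$ and $W(ui,u^{-1}j)$ affects neither $\kk$ nor any of the properties listed above, so we may assume $u=1$. From now on we identify $\Delta$ with the grading lattice of $M$ by means of $\sigma$. Then
\begin{equation}\label{eq:M}
M(\alpha)=\Omega(\lambda,a,b)\otimes\pi^L_\alpha\quad\text{for}\quad\alpha=(\lambda,a,b)\in\Delta.
\end{equation}


\section{BRST Construction}\label{sec:brst}
We now verify the four hypotheses of Proposition~\ref{prop:criterion} for $\g=\HB(M)$.

\subsection{BRST Cohomology}
By Theorem~2.2 in \cite{LZ93}, $\g$ is a Lie algebra. Every primary vector $v\in M$ of weight $1$ defines a class $\bar v\in\g$, represented by $v\otimes c$ with $c$ the ghost vector. The map $\ad\bar v$ is induced by the zero mode $v_0$, so that $[\bar v,\bar w]=\overline{v_0w}$. If $x$ is primary of weight $0$, then $\overline{L_{-1}x}=0$. Since the Virasoro algebra preserves each $M(\alpha)$, the Lie algebra $\g$ is $\Delta$-graded with $\g(\alpha)=\HB(M(\alpha))$.

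\begin{thm}[No-Ghost Theorem, \cite{FGZ86}, \cite{Zuc89}, Theorem~4.9]\label{thm:noghost}
Let $L$ have signature $(r+1,1)$ and let $N$ have rank $r$. Let $\Omega$ be a unitary Virasoro module of central charge $24-r$ that is the sum of finite-dimensional weight spaces, with weights bounded from below. Then
\begin{equation*}
\dim\HB(\Omega\otimes\pi_\alpha^L)=\dim(\Omega\otimes\pi_0^N)_{1-Q(\alpha)}
\end{equation*}
for all non-zero $\alpha\in L\otimes\R$. If $\Omega$ is a \voa{} with $\Omega_0=\C\vac$ and $\Omega_1=0$, then $h\mapsto\overline{h(-1)\vac}$ is an isomorphism $L\otimes\C\to\HB(\Omega\otimes\pi_0^L)$.
\end{thm}

We identify $\HH$ with $\g(0)$ by $h\mapsto m\,\overline{h(-1)\vac}$. Then $h$ acts on $\g(\alpha)$ as $(h,\alpha)$. For non-zero $\alpha=(\lambda,a,b)$ we have $1-Q(\alpha)=1+ab/m-Q(\lambda)$, so \eqref{eq:M} yields
\begin{equation}\label{eq:dim}
\dim\g(\alpha)=\dim W(a,b)_{\lambda,1+ab/m}.
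\end{equation}

\begin{prop}\label{prop:mult}
The Lie algebra $\g$ satisfies \eqref{c:bound} and \eqref{c:mult} in Proposition~\ref{prop:criterion}, and $\dim\g(n\rho)=s_n$ for $n\neq0$.
\end{prop}
\begin{proof}
Let $\alpha=(\lambda,a,b)$ be non-zero. If $a=0$, then the space in \eqref{eq:dim} lies in $(V_\Lambda)_1=\Lambda\otimes\C$, which has charge $0$. So $\alpha$ is a root only if $\alpha=b\rho$, and its multiplicity is then $s_b$. If $a\neq0$ and $\alpha$ is a root, then Lemma~\ref{lem:twisted}\,\eqref{t:low} gives $1+ab/m\geq Q(\lambda)+1-\gcd(a,m)/m$, i.e.\ $(\alpha,\alpha)/2\leq\gcd(a,m)$. This proves \eqref{c:bound}.

If $a$ is coprime to $m$, then the weight $1+ab/m$ can occur in $W(a,j)$ only for $j\equiv b\pmod m$. Hence we may replace $W(a,b)$ by $V(\phi^a)$ in \eqref{eq:dim}, and Lemma~\ref{lem:twisted}\,\eqref{t:char} gives $\dim\g(\alpha)=[1/\eta_\nu](ab-mQ(\lambda))$. This is \eqref{c:mult}.
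\end{proof}

\subsection{Imaginary Simple Roots}
The root spaces $\g(n\rho)$ only involve the untwisted module $V_\Lambda$, and the computation of \cite{DDF72} applies to them.

\begin{prop}\label{prop:imag}
The Lie algebra $\g$ satisfies \eqref{c:imag} in Proposition~\ref{prop:criterion}.
\end{prop}
\begin{proof}
As a vector of $N'\oplus K'$, $\rho$ is $\sigma(0,0,1)=(x,\kappa)$ with $x\in N$ and $\varphi(\kappa)=(0,1)$. Hence $\tilde K=K+\Z\kappa$ is an even lattice, and
\begin{equation*}
M(n\rho)\subseteq W(0,n)\otimes\pi^K_{n\kappa}\subseteq V_{\Lambda\oplus\tilde K}.
\end{equation*}
The intertwining operators between the $W(0,n)$ are unique up to scalars. So the product of $M(n\rho)$ and $M(n'\rho)$ in $M$ is a non-zero multiple of their product in this lattice vertex algebra.

The space $\tf=(\Lambda_\nu\oplus\sigma(N))\otimes\C$ is non-degenerate and orthogonal to $\rho$. Let $\nu$ act trivially on its second summand. Then the $\mathrm{e}^{2\pi\mathrm{i}n/m}$-eigenspace $\tf_n$ of $\nu$ has dimension $s_n$ and is dual to $\tf_{-n}$. For $h\in\tf_n$ the vector $A_n(h)=h(-1)\ee^{n\rho}$ lies in $M(n\rho)$ and is primary of weight $1$. As $\rho$ is orthogonal to $\tf$ and to itself, the singular part of $Y(A_n(h),z)A_{n'}(h')$ comes from the contraction of $h$ with $h'$ alone, and
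\begin{equation*}
A_n(h)_0A_{n'}(h')=C_{n,n'}\,n\langle h,h'\rangle\,\rho(-1)\ee^{(n+n')\rho}
\end{equation*}
with constants $C_{n,n'}\neq0$. If $\langle h,h'\rangle\neq0$, then $m$ divides $n+n'$, and $\ee^{(n+n')\rho}\in M$ is primary of weight $0$. For $n+n'\neq0$ the right-hand side is then a multiple of $L_{-1}\ee^{(n+n')\rho}$, so its class is zero. For $n'=-n\neq0$ the bracket gives a perfect pairing $\tf_n\times\tf_{-n}\to\C\rho$. In particular, $h\mapsto\overline{A_n(h)}$ is injective, and it maps onto $\g(n\rho)$ by Proposition~\ref{prop:mult}.
\end{proof}

\subsection{Real Simple Roots}
It remains to verify \eqref{c:real}. We first show that a root space of the right norm and height contains an $\sltwo$-triple as soon as it is non-zero.

\begin{lem}\label{lem:sl2}
Let $d$ be a positive divisor of $m$ and $\alpha=(\lambda,d,b)$ a root of $\g$ with $(\alpha,\alpha)=2d$. Then there are $e\in\g(\alpha)$ and $f\in\g(-\alpha)$ with $[e,f]=\alpha$. Moreover, $d$ divides $b$.
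\end{lem}
\begin{proof}
Let $\ell=m/d$, so that $Q(\alpha)=1/\ell$. By Lemma~\ref{lem:twisted}\,\eqref{t:low} the weights of $\Omega(\lambda,d,b)$ are at least $1-1/\ell$, and by Theorem~\ref{thm:noghost} this value occurs. So $M(\alpha)$ has lowest weight $1$. Choose a non-zero $v\in M(\alpha)_1$. It is primary.

The vector $v$ has the form $y\otimes\ee^\kappa$ with $y$ primary in some $W(i,j)$. Since $W(-i,-j)$ is contragredient to $W(i,j)$, the space $M(-\alpha)$ is the graded dual of $M(\alpha)$ and also has lowest weight $1$. The intertwining operator from $W(i,j)$ and $W(-i,-j)$ to $V_\Lambda^\phi$ is unique up to a scalar, and on primary vectors of equal weight its vacuum coefficient is a non-zero multiple of the contragredient pairing (\cite{FHL93}, Sections 5.4 and~5.5). Hence there is a primary $w\in M(-\alpha)_1$ with $v_1w=\vac$. Now $v_0w$ lies in $M(0)_1=(\pi_0^L)_1$, and
\begin{equation*}
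h(1)v_0w=[h(1),v_0]w=\langle h,\alpha\rangle v_1w=\langle h,\alpha\rangle\vac
\end{equation*}
for all $h\in L\otimes\C$. Thus $v_0w=\alpha(-1)\vac$, and we can take $e=m\bar v$ and $f=\bar w$.

By the observation before Proposition~\ref{prop:criterion}, $\alpha/d$ has integral eigenvalues on $\g$. The vector $\beta=(0,1,-1)$ is a root by Proposition~\ref{prop:mult}, and $(\alpha,\beta)=d-b$. So $d$ divides $b$.
\end{proof}

The twisted module $V(\phi^d)$ visibly contains a vector of the right charge and weight for each simple root of height $d$. The question is which summand $W(d,j)$ contains it. The divisibility in Lemma~\ref{lem:sl2} answers this without any computation of phases.

\begin{prop}\label{prop:real}
The Lie algebra $\g$ satisfies \eqref{c:real} in Proposition~\ref{prop:criterion}.
\end{prop}
\begin{proof}
Let $\alpha=(\lambda,d,b)$ be a real simple root of $\kk$ as in \eqref{eq:simple}. By Lemma~\ref{lem:sl2} it suffices to show that $\alpha$ is a root of $\g$. If $d=m$, then $\lambda\in N$, $m\mid b$ and $1+b=Q(\lambda)$. So $\ee^\lambda\in W(0,0)$ lies in the space in \eqref{eq:dim}, and we are done.

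Let $d<m$. By Lemma~\ref{lem:twisted}\,\eqref{t:low} there is a $j\in\Z_m$ such that the weight $1-1/\ell$ occurs in $\Omega(\lambda,d,j)$. For $\mu\in\lambda+N$ put $b_\mu=\ell Q(\mu)-1$, so that $b_\lambda=b$. Since $\Omega(\mu,d,j)\cong\Omega(\lambda,d,j)$, the module $W(d,j)$ contains a non-zero vector of charge $\mu$ and weight $Q(\mu)+1-1/\ell=1+b_\mu/\ell$. The weights of $W(d,j)$ lie in $j/\ell+\Z$, so $b_\mu$ is an integer congruent to $j$ modulo $\ell$. Hence \eqref{eq:dim} shows:
\begin{equation}\label{eq:root}
\text{if $b_\mu\equiv j\pmod d$, then $(\mu,d,b_\mu)$ is a root of $\g$ of norm $2d$.}
\end{equation}

Choose $t\in\Z$ with $t\equiv1\pmod\ell$ and $t\equiv0\pmod d$. By Lemma~\ref{lem:residues} there is a $y\in N$ with $\ell Q(y)-1\equiv j\pmod d$. Then $\mu=t\lambda+y$ lies in $\lambda+N$, and
\begin{equation*}
b_\mu=t^2\ell Q(\lambda)+t\ell\langle\lambda,y\rangle+\ell Q(y)-1\equiv j\pmod d.
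\end{equation*}
By \eqref{eq:root} and Lemma~\ref{lem:sl2}, $d$ divides $b_\mu$, and hence $j\equiv0\equiv b\pmod d$. Now \eqref{eq:root} applies to $\mu=\lambda$ and shows that $\alpha$ is a root.
\end{proof}

\subsection{Identification of the Ten Lie Algebras}
Propositions \ref{prop:mult}, \ref{prop:imag} and \ref{prop:real} supply all the hypotheses of Proposition~\ref{prop:criterion}. We have proved:

\begin{thm}[Main Result]\label{thm:main}
For every $\nu\in M_{23}$ of square-free order and every gluing map, $\HB(M_{\phi_\nu})$ is isomorphic to $\g_{\phi_\nu}\otimes_\R\C$ as a $\Delta$-graded Lie algebra.
\end{thm}

In particular, $\HB(M_{\phi_\nu})$ is a \BKMa{} with the simple roots listed in Theorem~\ref{thm:borcherds}. Its root multiplicities at the remaining heights are those found for $\g_{\phi_\nu}$ in \cite{Sch04}, Theorem~10.1. In \cite{Moe21} the Borcherds-Kac-Moody property and these multiplicities are steps towards the theorem; here they are consequences of it.

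\end{document}
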